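\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\uG}{u^{\mathrm G}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Sharp stability of the Giarrusso--Nunziante inequality\\ for first-order Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the optimal quantitative form of the Giarrusso--Nunziante comparison for the equation $|\nabla u|=f$. For every integrable datum, the relative deficit controls the square of the Fraenkel asymmetry of the domain and the square of the relative $L^1$ distance of the solution from the radial one. The constants are numerical multiples of the one in the quantitative isoperimetric inequality. We also determine the modulus of stability of the datum and of the gradient. All these rates are attained, whatever the distribution function of $f$.
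\end{abstract}

\section{Introduction}

This paper is concerned with the stability of a symmetrisation result for the eikonal equation. Let $n\ge2$, let $\Omega\subset\R^n$ be an open set of finite measure and let $f\in L^1(\Omega)$ be non-negative and not a.e.\ zero. By a solution to
\begin{equation}\label{HJ}
|\nabla u|=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
we mean any $u\in W^{1,1}_0(\Omega)$ for which the equation holds almost everywhere. Solutions are not unique and may change sign. Let $\Omega^\sharp$ be the centred ball of measure $|\Omega|$, let $f_\sharp$ be the spherically increasing rearrangement of $f$, and let $\uG$ be the spherically decreasing solution to
\[
|\nabla \uG|=f_\sharp\quad\text{in }\Omega^\sharp,\qquad \uG=0\quad\text{on }\partial\Omega^\sharp .
\]
All functions are extended by zero to $\R^n$, and $\norm{\cdot}_p$ is the norm of $L^p(\R^n)$.

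Giarrusso and Nunziante \cite{GN} proved that
\begin{equation}\label{GN}
\norm{u}_1\le\norm{\uG}_1 .
\end{equation}
Comparisons in other norms are studied in \cite{ALT,C,FP}. By \cite{BM,M}, equality in \eqref{GN} forces $\Omega$ to be a ball and $u$, $f$ to be radial. One then wishes to know at what rate symmetry is approached as the relative deficit
\[
\delta:=\frac{\norm{\uG}_1-\norm{u}_1}{\norm{\uG}_1}
\]
tends to zero. For the domain, the distance from symmetry is the Fraenkel asymmetry
\[
\alpha(\Omega):=\min\Big\{\frac{|\Omega\triangle B|}{|\Omega|}\;:\;B\text{ is a ball},\ |B|=|\Omega|\Big\}.
\]

The first answer, and to our knowledge the best available, is due to Amato and Barbato \cite[Theorem 1.1]{AB}. For bounded $\Omega$ and $0<m\le f\le M$ they obtain
\begin{equation}\label{AB}
C_1\,\alpha(\Omega)^3+C_2\inf_{x_0\in\R^n}\norm{u\pm u^\sharp(\cdot-x_0)}_1^{\theta}\le\norm{\uG}_1-\norm{u}_1 .
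\end{equation}
Here $u^\sharp$ is the Schwarz symmetrisation of $u$, the exponent $\theta=\theta(n)$ comes from the quantitative P\'olya--Szeg\H o principle of \cite{CFET}, and $C_1,C_2$ depend on $n$, $|\Omega|$, $m$ and $M$. They leave the optimal exponents as an open problem.

We show that both optimal exponents are equal to $2$, and that no bound on $f$ is needed. Throughout, $\gamma_n$ is the best constant in the quantitative isoperimetric inequality (Theorem \ref{FMP}). An explicit upper bound for it, polynomial in $n$, is given in \cite{FiMP}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be an open set of finite measure, let $f\in L^1(\Omega)$ be non-negative and not a.e.\ zero, and let $u$ be a solution to \eqref{HJ}. Then there are $x_0\in\R^n$ and $\kappa\in\{-1,1\}$ such that
\begin{align}
|\Omega\triangle(x_0+\Omega^\sharp)|&\le 100\sqrt{\gamma_n\delta}\;|\Omega|,\label{est_dom}\\
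\max\Big\{\norm{\kappa u-u^\sharp(\cdot-x_0)}_1,\ \norm{\kappa u-\uG(\cdot-x_0)}_1\Big\}&\le 1000\sqrt{\gamma_n\delta}\;\norm{\uG}_1.\label{est_sol}
\end{align}
In particular,
\[
\frac{\norm{\uG}_1}{2\cdot10^4\,\gamma_n}\,\alpha(\Omega)^2+\frac{1}{2\cdot10^6\,\gamma_n\norm{\uG}_1}\,\norm{\kappa u-u^\sharp(\cdot-x_0)}_1^2\le\norm{\uG}_1-\norm{u}_1 .
\]
\end{theorem}

The norm $\norm{\uG}_1$ lies between $2/3$ and $1$ times $|\Omega|^{1/n}\norm{f}_1/(n\omega_n^{1/n})$, where $\omega_n$ is the measure of the unit ball. Thus only the integral of the datum matters in the last inequality. We have not tried to optimise the numerical factors.

As for the datum, \cite[Proposition 1.2]{AB} compares $f$ with a rearrangement built on the level sets of $u$, which need not be radial. We compare it with $f_\sharp$ itself, and we estimate the whole gradient as well. Below, $f^*$ is the decreasing rearrangement of $f$.

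\begin{theorem}\label{main_f}
Under the assumptions of Theorem \ref{main}, $x_0$ and $\kappa$ can be chosen so that, in addition,
\begin{align}
\norm{f-f_\sharp(\cdot-x_0)}_1&\le 500\int_0^{\sqrt{\gamma_n\delta}\,|\Omega|}f^*(s)\,ds,\label{est_f}\\
\norm{\kappa\nabla u-\nabla\uG(\cdot-x_0)}_1&\le C(n)\int_0^{\sqrt{\gamma_n\delta}\,|\Omega|}f^*(s)\,ds.\label{est_grad}
\end{align}
\end{theorem}

If $f\in L^p(\Omega)$, the integral is at most $\norm{f}_p(\sqrt{\gamma_n\delta}\,|\Omega|)^{1-1/p}$. For bounded data we therefore have quadratic stability in $W^{1,1}$. The constant $C(n)$ in \eqref{est_grad} is the only one in these two theorems that we do not make explicit.

The four estimates are optimal for each distribution of the datum separately.

\begin{theorem}\label{sharp}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Let $\varphi\in L^1(0,1)$ be non-negative, non-decreasing and not a.e.\ zero. There are convex sets $\Omega$ of measure $1$ and solutions to \eqref{HJ}, with $\delta>0$ arbitrarily small, such that $f$ has increasing rearrangement $\varphi$ and the following holds. For all $x_0$ and $\kappa$, each of the five distances in \eqref{est_dom}--\eqref{est_grad} is at least $c(n)>0$ times the corresponding right-hand side.
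\item[(ii)] The smallest $K_n$ such that $\alpha(\Omega)^2\le K_n\delta$ for all $\Omega$, $f$, $u$ satisfies $\gamma_n\le K_n\le10^4\gamma_n$.
\end{enumerate}
\end{theorem}

Since $|\nabla u|$ and $|\nabla\uG|$ are equimeasurable, \eqref{est_dom} contains a family of Saint-Venant inequalities. For $1\le p<\infty$, let $\mathcal T_p(\Omega)$ be the supremum of $\norm{u}_1/\norm{\nabla u}_p$ over $W^{1,p}_0(\Omega)\setminus\{0\}$. Dividing $\norm u_1=(1-\delta)\norm{\uG}_1$ by $\norm{\nabla u}_p=\norm{\nabla\uG}_p$ gives
\[
\mathcal T_p(\Omega)\le\Big(1-\frac{\alpha(\Omega)^2}{10^4\gamma_n}\Big)\mathcal T_p(\Omega^\sharp).
\]
For $p=2$, quadratic stability is a theorem of Brasco, De Philippis and Velichkov \cite{BDV}; see \cite{FZ} for the $p$-Laplacian. Guerra, Machado and Ramos \cite{GMR} recently obtained a computable constant for $p=2$. The constant above is polynomial in $n$ and independent of $p$. We also mention the sharp stability of Talenti's comparison for the Poisson equation with bounded data, which Acampora, Lamboley and Mazari-Fouquer \cite{ALM} derive from \cite{BDV}.

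Let us describe the proof. The cubic power in \eqref{AB} arises because only the level sets in a thin layer near $\partial\Omega$ are used, as in \cite{BD,HN}. To avoid this loss we borrow an idea from \cite{GMR}: one differentiates the distance from a ball along the level sets, and controls the derivative by the isoperimetric deficit and the oscillation of $|\nabla u|$. Related arguments appear in \cite{Cap} for the fractional capacity and in \cite{FMM} for parallel sets, a setting close to the case $f\equiv1$. In \cite{GMR}, $u$ is the torsion function, the centre of the ball moves, and the strong isoperimetric inequality of Fusco and Julin \cite{FJ} is needed.

Here the centre is fixed. The classical isoperimetric inequality, applied to the union and to the intersection of a level set with the ball, gives a two-sided differential inequality (Lemma \ref{ode}). One side carries the information from a single good level out to $\partial\Omega$, and the other carries it inwards. The oscillation of $|\nabla u|$ is controlled by a weighted Hardy--Littlewood estimate that is uniform over all integrable data (Lemma \ref{osc}). The result of \cite{FJ} is used only for \eqref{est_grad}.

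Section \ref{sec2} collects the preliminary material. Estimates \eqref{est_dom} and \eqref{est_sol} are proved in Sections \ref{sec3} and \ref{sec4}, Theorem \ref{main_f} in Section \ref{sec5}, and Theorem \ref{sharp} in Section \ref{sec6}.

\section{Notation and preliminaries}\label{sec2}

We write $P(E)$ for the perimeter of $E$, $\partial^*E$ for its reduced boundary and $\nu_E$ for its outer normal; see \cite{Mag} for these notions and for the coarea formula. We set
\[
\beta_n:=n\omega_n^{1/n},\qquad I(s):=\beta_n s^{1-1/n}.
\]
For every set of finite measure, the isoperimetric inequality gives $\Hn(\partial E)\ge P(E)\ge I(|E|)$.

\subsection{Rearrangements}

For $g\in L^1(\Omega)$ let $\mu_g(t)=|\{|g|>t\}|$ and $g^*(s)=\inf\{t\ge0:\mu_g(t)\le s\}$, $s\geq0$. The increasing rearrangement is $g_*(s)=g^*(|\Omega|-s)$ for $0<s<|\Omega|$, and zero elsewhere. The spherical rearrangements are $g^\sharp(x)=g^*(\omega_n|x|^n)$ and $g_\sharp(x)=g_*(\omega_n|x|^n)$. The map $g\mapsto g^*$ does not increase $L^1$ distances. The radial solution is given by
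\begin{equation}\label{uG}
(\uG)^*(s)=\int_s^{|\Omega|}\frac{f_*(t)}{I(t)}\,dt,\qquad\text{so that}\qquad \beta_n\norm{\uG}_1=\int_0^{|\Omega|}f_*(s)\,s^{1/n}\,ds .
\end{equation}

\subsection{Quantitative isoperimetric inequalities}

\begin{theorem}[\cite{FuMP,FiMP}]\label{FMP}
There is a constant $\gamma_n$ such that, whenever $0<|E|<\infty$,
\[
P(E)\ge I(|E|)\Big(1+\frac{\alpha(E)^2}{\gamma_n}\Big).
\]
\end{theorem}

We take $\gamma_n$ to be the smallest such constant. Two equal balls far from each other have $\alpha=1$ and $P/I=2^{1/n}\le1+1/n$. Hence
\begin{equation}\label{gamma}
\gamma_n\ge n .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{FJ}}]\label{FJ}
Let $B$ be the centred unit ball and let $E$ be a set of finite perimeter with $|E|=|B|$. There is $y\in\R^n$ such that
\[
|E\triangle(y+B)|^2+\int_{\partial^*E}\Big|\nu_E-\frac{x-y}{|x-y|}\Big|^2d\Hn\le C(n)\big(P(E)-P(B)\big).
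\]
\end{theorem}

\subsection{Approximation and rescaling}

We call $u\not\equiv0$ \emph{polyhedral} if it is continuous on $\R^n$, affine and non-constant on each of finitely many $n$-simplices, and zero outside their union.

\begin{lemma}\label{approx}
It suffices to prove Theorems \ref{main} and \ref{main_f} when $u$ is polyhedral and $\Omega=\{u\ne0\}$.
\end{lemma}

\begin{proof}
Let $\Omega$, $f$, $u$ be general and let $K\subset\Omega$ be compact. Approximate $u$ in $W^{1,1}$ by a function in $C_c^\infty(\Omega)$, and the latter by its affine interpolation $w$ on a fine regular triangulation of $\R^n$. Let $\mathcal V$ be the set of vertices of the simplices meeting $K\cup\operatorname{supp}w$. If the mesh is fine enough, every simplex with a vertex in $\mathcal V$ lies in $\Omega$. Perturb slightly the values of $w$ on $\mathcal V$, so that they are non-zero and pairwise distinct. The new function is polyhedral, is supported in $\Omega$, and is non-zero a.e.\ in $K$.

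We obtain in this way polyhedral functions $u_k\to u$ in $W^{1,1}(\R^n)$ such that $\Omega_k=\{u_k\ne0\}\subset\Omega$ and $|\Omega\setminus\Omega_k|\to0$. Let $f_k=|\nabla u_k|$, regarded as a datum on $\Omega_k$. Then $u_k^\sharp\to u^\sharp$ and $f_k^*\to f^*$ in $L^1$. By continuity of translations, $(f_k)_*\to f_*$ in $L^1$. Hence $(f_k)_\sharp\to f_\sharp$ in $L^1$, $\uG_k\to\uG$ in $W^{1,1}$, and the deficits converge to $\delta$.

Let $x_k$ and $\kappa_k$ be given by the theorems for $u_k$. Along a subsequence $\kappa_k$ is constant, and either $x_k\to x_0$ or $|x_k|\to\infty$. In the first case we pass to the limit in \eqref{est_dom}--\eqref{est_grad}. In the second case each of the $L^1$ distances tends to the sum of the norms of the two limit functions. By the triangle inequality, the estimates then hold for every $x_0$.
\end{proof}

From now until the proof of Theorem \ref{main_f} is complete, $u$ is polyhedral and $\Omega=\{u\neq0\}$. The statements are invariant under $u\mapsto c\,u(\cdot/r)$ with $c,r>0$, so we assume
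\[
|\Omega|=1,\qquad\norm{f}_1=1,\qquad\text{and we set}\qquad\eta:=\sqrt{\gamma_n\delta}.
\]
As $f_*$ is non-decreasing, \eqref{uG} and Chebyshev's integral inequality give
\begin{equation}\label{normal}
\frac23\le\beta_n\norm{\uG}_1\le1,\qquad\int_0^sf_*\le s\le\int_0^sf^*\quad\text{for }0\le s\le1 .
\end{equation}
The left-hand sides of \eqref{est_dom}, \eqref{est_f} and \eqref{est_grad} are at most $2$, and that of \eqref{est_sol} is at most $2\norm{\uG}_1$. So there is nothing to prove if $\eta>1/20$. Recalling \eqref{gamma}, we may assume
\begin{equation}\label{small}
\eta\le\frac1{20},\qquad n\delta\le\eta^2 .
\end{equation}

\subsection{The pseudo-rearrangement and the deficit}

The datum $f$ is bounded above and away from zero in $\Omega$, and the sets $\{|u|=t\}$, $t>0$, have uniformly bounded area. By the coarea formula $\mu_u$ is Lipschitz, with
\[
-\mu_u'(t)=\int_{\{|u|=t\}}\frac{d\Hn}{f}\ge\frac{I(\mu_u(t))}{\norm f_\infty}\qquad\text{for a.e.\ }t\in(0,\norm u_\infty).
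\]
Its inverse $u^*$ is therefore locally Lipschitz in $(0,1]$, and $\tau:=-(u^*)'$ is positive a.e. For $x\in\Omega$ put $S(x)=\mu_u(|u(x)|)$, and let
\[
E_s:=\{x\in\Omega:S(x)<s\}=\{|u|>u^*(s)\},\qquad\Sigma_s:=\{x\in\Omega:S(x)=s\}.
\]
The set $E_s$ is open, $|E_s|=s$ and $E_1=\Omega$. For $0<s<1$ we have $\partial E_s\subset\Sigma_s$, and $P(E_s)=\Hn(\Sigma_s)$ with finitely many exceptions. In these variables the coarea formula reads
\begin{equation}\label{coarea}
\int_\Omega\psi\,dx=\int_0^1\Big(\int\psi\,d\pi_s\Big)ds,\qquad\text{where}\quad d\pi_s:=\frac{\tau(s)}{f}\,d\Hn|_{\Sigma_s}.
\end{equation}
Since $|E_s|=s$ for all $s$, almost every $\pi_s$ is a probability measure. We define
\begin{gather*}
F(s):=\int f\,d\pi_s=\tau(s)P(E_s),\qquad F_0(s):=\tau(s)I(s),\qquad D:=F-F_0,\\
\sigma(s):=\int|f-f_*(s)|\,d\pi_s .
\end{gather*}
The function $F$ is the pseudo-rearrangement of $f$ with respect to $u$, in the sense of Alvino and Trombetti \cite{AT}. We have
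\begin{equation}\label{basic}
0<F_0\le F\le f_*+\sigma\quad\text{a.e.},\qquad\int_0^1F=1,\qquad\beta_n\tau(s)=F_0(s)\,s^{1/n-1}.
\end{equation}
Since $\norm u_1=\int_0^1s\,\tau(s)\,ds$, the deficit splits as $\beta_n(\norm{\uG}_1-\norm u_1)=\varepsilon_1+\varepsilon_2$, where
\[
\varepsilon_1:=\int_0^1(f_*-F)\,s^{1/n}\,ds,\qquad\varepsilon_2:=\int_0^1D\,s^{1/n}\,ds .
\]
The Hardy--Littlewood inequality gives $\varepsilon_1\ge0$; see also \eqref{layer} below. Moreover $\varepsilon_2>0$, because polyhedra are not balls. In particular $\eta>0$, and by \eqref{normal}
\begin{equation}\label{split}
\varepsilon_1+\varepsilon_2\le\delta .
\end{equation}

\section{Asymmetry of the domain}\label{sec3}

We begin with the differential inequality. Given $x_0\in\R^n$, let $B_s$ be the open ball of centre $x_0$ and \emph{measure} $s$, and set
\[
q(s):=|E_s\setminus B_s|=\tfrac12|E_s\triangle B_s|,\qquad0\le s\le1 .
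\]

\begin{lemma}\label{ode}
For every $x_0$ the function $q$ is $1$-Lipschitz, and a.e.\ in $(0,1)$
\begin{equation}\label{eq_ode}
\frac25\,F_0\,\frac qs-D-\sigma\;\le\;f_*\,q'\;\le\;f_*\,\frac qs+D+2\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\{x\in\Omega:S(x)<\omega_n|x-x_0|^n\}$. Then $E_s\setminus B_s\subset A$ and $A\cap B_s\subset E_s$, so that
\[
q(s)=|A\cap E_s|-|A\cap B_s| .
\]
By \eqref{coarea} and polar coordinates, $q$ is absolutely continuous and
\[
q'(s)=\pi_s(A)-\vartheta(s),\qquad\vartheta(s):=\frac{\Hn(A\cap\partial B_s)}{I(s)}\in[0,1].
\]
In particular $|q'|\le1$. Put $p(s)=\Hn(A\cap\Sigma_s)-\Hn(A\cap\partial B_s)$. Then
\[
\tau p=\int_Af\,d\pi_s-\vartheta F_0=\int(\chi_A-\vartheta)f\,d\pi_s+\vartheta D,\qquad f_*q'=\int(\chi_A-\vartheta)f_*(s)\,d\pi_s .
\]
As $|\chi_A-\vartheta|\le1$, subtracting gives
\begin{equation}\label{qp}
|f_*q'-\tau p+\vartheta D|\le\sigma .
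\end{equation}

It remains to bound $p$. Observe that $A\cap\Sigma_s=\Sigma_s\setminus\overline{B_s}$ and $A\cap\partial B_s=E_s\cap\partial B_s$. Since $E_s$ and $B_s$ are open,
\[
\partial(E_s\cup B_s)\subset(\Sigma_s\setminus\overline{B_s})\cup(\partial B_s\setminus E_s),\qquad
\partial(E_s\cap B_s)\subset(\Sigma_s\cap\overline{B_s})\cup(\partial B_s\cap E_s).
\]
The sets $E_s\cup B_s$ and $E_s\cap B_s$ have measures $s+q$ and $s-q$. The isoperimetric inequality therefore yields
\[
I(s+q)\le I(s)+p,\qquad I(s-q)\le P(E_s)-p .
\]
For $y=q/s\in[0,1]$ we have $(1+y)^{1-1/n}\ge\sqrt{1+y}\ge1+\frac25y$ and $(1-y)^{1-1/n}\ge1-y$. Multiplying by $\tau$, we get
\[
\frac25\,F_0\,\frac qs\le\tau p\le D+F_0\,\frac qs\le D+f_*\,\frac qs+\sigma,
\]
where the last step uses \eqref{basic}. Together with \eqref{qp}, this proves \eqref{eq_ode}.
\end{proof}

The term $D$ is controlled by $\varepsilon_2$, and we now control $\sigma$ by $\varepsilon_1$. For $\lambda>0$ let
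\[
s_\lambda:=|\{x\in\Omega:f(x)\le\lambda\}|,\qquad N_\lambda:=\{x\in\Omega:f(x)>\lambda\}\,\triangle\,\{x\in\Omega:S(x)>s_\lambda\}.
\]
Thus $f_*\le\lambda$ in $(0,s_\lambda)$ and $f_*>\lambda$ in $(s_\lambda,1)$, and the two sets defining $N_\lambda$ have the same measure. By \eqref{coarea} and the layer-cake formula,
\begin{equation}\label{layer}
\varepsilon_1=\int_\Omega\big(f_*(S)-f\big)S^{1/n}\,dx=\int_0^\infty\!\!\int_{N_\lambda}\big|S^{1/n}-s_\lambda^{1/n}\big|\,dx\,d\lambda .
\end{equation}
The function $s^{1/n}$ has derivative at least $1/n$ in $(0,1)$. Also $|\{|S-s_\lambda|<t\}|\le2t$ for all $t>0$, whence $\int_{N_\lambda}|S-s_\lambda|\,dx\ge|N_\lambda|^2/4$. So \eqref{split} and \eqref{small} give
\begin{equation}\label{HL}
\int_0^\infty\!\!\int_{N_\lambda}|S-s_\lambda|\,dx\,d\lambda\le\eta^2,\qquad\int_0^\infty|N_\lambda|^2\,d\lambda\le4\eta^2 .
\end{equation}
Refinements of the Hardy--Littlewood inequality of this kind go back to \cite{CF,L}.

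We treat separately the inner levels, where $f_*$ is bounded above, and the outer ones, where it is bounded below. Set
\[
b:=\max\{\tfrac12,\,s_{1/2}\}<1,\qquad a:=b-\eta\ge\tfrac9{20}.
\]
For either value of $b$, the monotonicity of $f_*$ and $\int_0^1f_*=1$ imply
\begin{equation}\label{ab}
f_*\le2\ \text{ in }(0,b),\qquad f_*\ge\tfrac12\ \text{ in }(b,1),\qquad\int_0^bf_*\le\tfrac12 .
\end{equation}

\begin{lemma}\label{osc}
There is a measurable set $Y\subset(b,1)$ with $|(a,1)\setminus Y|\le3\eta$ such that
\begin{equation}\label{eq_osc}
\int_0^a\sigma\,ds\le4\eta,\qquad\int_Y\frac{\sigma}{f_*}\,ds\le8\eta .
\end{equation}
Moreover,
\begin{equation}\label{eq_D}
\int_0^\eta F\,ds\le5\eta,\qquad\int_0^1D\,ds\le6\eta,\qquad\int_a^1D\,ds\le\tfrac32\,\delta .
\end{equation}
\end{lemma}

\begin{proof}
We have $|f-f_*(S)|=\int_0^\infty\chi_{N_\lambda}\,d\lambda$ a.e.\ in $\Omega$. Hence, for every Borel function $w\ge0$,
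\begin{equation}\label{weight}
\int_0^1w\,\sigma\,ds=\int_0^\infty\!\!\int_{N_\lambda}w(S)\,dx\,d\lambda .
\end{equation}
If $\lambda\ge2$ then $s_\lambda\ge b$, so $|S-s_\lambda|\ge\eta$ wherever $S<a$. By \eqref{HL} and the Cauchy--Schwarz inequality,
\[
\int_0^a\sigma\,ds\le\int_0^2|N_\lambda|\,d\lambda+\frac1\eta\int_2^\infty\!\!\int_{N_\lambda}|S-s_\lambda|\,dx\,d\lambda\le(2\sqrt2+1)\eta\le4\eta .
\]

Next, define
\[
Y:=(b,1)\setminus\bigcup_{j\ge0}\big[s_{2^j}-2^{-j}\eta,\ s_{2^j}\big],
\]
so that $|(a,1)\setminus Y|\le\eta+2\eta$. We claim that
\begin{equation}\label{pointwise}
\frac1{f_*(s)}\le\frac2{\max\{1,\lambda\}}+\frac{2|s-s_\lambda|}{\eta}\qquad\text{for all }s\in Y,\ \lambda>0 .
\end{equation}
If $\lambda\le2f_*(s)$, the first term suffices, because $f_*(s)\ge1/2$. If $\lambda>2f_*(s)$, choose $j\ge0$ with $f_*(s)<2^j\le2f_*(s)$. Then $s\le s_{2^j}\le s_\lambda$, and $s\in Y$ forces $s_\lambda-s\ge2^{-j}\eta\ge\eta/(2f_*(s))$. This proves \eqref{pointwise}. From \eqref{weight} and \eqref{HL} we now obtain
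\[
\int_Y\frac{\sigma}{f_*}\,ds\le2\int_0^\infty\frac{|N_\lambda|}{\max\{1,\lambda\}}\,d\lambda+2\eta\le(4\sqrt2+2)\eta\le8\eta .
\]

Finally, $\int_0^\eta F\le\int_0^\eta(f_*+\sigma)\le5\eta$ by \eqref{normal} and \eqref{eq_osc}. By \eqref{split} we have $\int_t^1D\le t^{-1/2}\delta$ for $0<t<1$. Taking $t=\eta$ and $t=a$, and using $D\le F$ in $(0,\eta)$, we get the other two bounds in \eqref{eq_D}.
\end{proof}

We can now choose the centre. Since $|\Omega\triangle B_1|=2q(1)$, the next result contains \eqref{est_dom}.

\begin{prop}\label{outer}
There is $x_0\in\R^n$ such that $q(s)\le50\,\eta\,s$ for all $s\in[a,1]$.
\end{prop}

\begin{proof}
By \eqref{basic}, \eqref{ab} and Lemma \ref{osc},
\[
\int_a^1F_0=1-\int_0^aF-\int_a^1D\ge1-\Big(\frac12+4\eta\Big)-\frac32\,\delta\ge\frac14 .
\]
Hence $\int_a^1D\le6\delta\int_a^1F_0$, and there is $\bar s\in(a,1)$ with
\[
\frac{P(E_{\bar s})}{I(\bar s)}-1=\frac{D(\bar s)}{F_0(\bar s)}\le6\delta .
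\]
By Theorem \ref{FMP}, $\alpha(E_{\bar s})\le\sqrt6\,\eta$. We take as $x_0$ the centre of an optimal ball for $E_{\bar s}$, so that $q(\bar s)\le2\eta\bar s$.

Define $e=(D+2\sigma)/f_*$ in $Y$ and $e=1$ in $(a,1)\setminus Y$. Lemmas \ref{ode} and \ref{osc}, with $f_*\ge1/2$ in $Y$, give
\[
-e\le q'\le\frac qs+e\quad\text{a.e.\ in }(a,1),\qquad\int_a^1e\,ds\le3\delta+16\eta+3\eta\le20\eta .
\]
For $s\in[a,\bar s]$ the lower bound yields $q(s)\le q(\bar s)+20\eta\le22\eta\le50\eta s$, because $a\ge9/20$. The upper bound says that $(q/s)'\le e/s$. So for $s\in[\bar s,1]$ we get $q(s)/s\le2\eta+\frac{20}9\cdot20\eta\le50\eta$.
\end{proof}

\section{Almost radiality of the solutions}\label{sec4}

In this section and the next, $x_0$ is the point given by Proposition \ref{outer}. The inner level sets need not be close to the corresponding balls one by one, since $f_*$ may be very small there. They are close on average.

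\begin{lemma}\label{inner}
Let $\Lambda=\{\lambda>0:s_\lambda<a\}$. Then
\[
\int_0^1F_0\,\frac qs\,ds\le325\,\eta,\qquad\int_\Lambda q(s_\lambda)\,d\lambda\le110\,\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{ab}, $\Lambda\subset(0,2)$. The layer-cake formula gives
\[
\int_0^af_*\,q'\,ds=\int_\Lambda\big(q(a)-q(s_\lambda)\big)\,d\lambda .
\]
Integrating the first inequality of \eqref{eq_ode} over $(0,a)$, we find
\[
\frac25\int_0^aF_0\,\frac qs\,ds+\int_\Lambda q(s_\lambda)\,d\lambda\le2q(a)+\int_0^a(D+\sigma)\,ds\le110\,\eta .
\]
It remains to note that $\int_a^1F_0\,q/s\,ds\le50\eta$, by Proposition \ref{outer} and \eqref{basic}.
\end{proof}

The next lemma selects the sign. We write $u_-=\max\{-u,0\}$.

\begin{lemma}\label{sign}
After possibly replacing $u$ by $-u$, we have $\beta_n\norm{u_-}_1\le6\eta$ and $\norm{\nabla u_-}_1\le12\eta$.
\end{lemma}

\begin{proof}
Let $E_s^\pm=\{\pm u>u^*(s)\}$ and $y(s)=|E_s^-|/s$. We choose the sign so that $|E_\eta^+|\ge\eta/2$; this affects none of the objects defined before. For $0<s<1$ the sets $E_s^+$ and $E_s^-$ have disjoint closures, so their perimeters add up to $P(E_s)$. We apply the isoperimetric inequality to each of them. Since $t^{-1/n}\ge1+(1-t)/n$ for $0<t\le1$, we get
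\[
D\ge F_0\big(y^{1-1/n}+(1-y)^{1-1/n}-1\big)\ge\frac2n\,F_0\,y(1-y).
\]
For $s\ge\eta$ we have $1-y\ge\eta/(2s)$, and so $F_0y\le nsD/\eta$. By \eqref{eq_D}, \eqref{split} and \eqref{small},
\[
\int_0^1F_0\,y\,ds\le5\eta+\frac{n\varepsilon_2}\eta\le6\eta .
\]
The first claim follows, because $\beta_n\norm{u_-}_1=\beta_n\int_0^1\tau|E_s^-|\,ds=\int_0^1F_0\,y\,s^{1/n}\,ds$. For the second, we use $P(E_s^+)\ge(1-y)I(s)$:
\[
\norm{\nabla u_-}_1=\int_0^1\tau\big(P(E_s)-P(E_s^+)\big)\,ds\le\int_0^1(D+F_0\,y)\,ds\le12\eta.\qedhere
\]
\end{proof}

The two radial functions $u^\sharp$ and $\uG$ are not ordered in general, but their distance is linear in the deficit.

\begin{lemma}\label{profile}
We have $\beta_n\norm{\uG-u^\sharp}_1\le(2n-1)\varepsilon_1+\varepsilon_2$.
\end{lemma}

\begin{proof}
Let $H(s)=\int_s^1(f_*-F)\,dt$. This function is Lipschitz and vanishes at $0$ and $1$. It is non-negative, since $\int_s^1F$ is the integral of $f$ over a set of measure $1-s$. Integration by parts gives $\int_0^1H\,s^{1/n-1}\,ds=n\varepsilon_1$. By \eqref{uG} and \eqref{basic},
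\begin{align*}
\beta_n\big((\uG)^*-u^*\big)(s)&=\int_s^1(D-H')\,t^{1/n-1}\,dt\\
&=\int_s^1D\,t^{1/n-1}\,dt+H(s)\,s^{1/n-1}-\frac{n-1}n\int_s^1H\,t^{1/n-2}\,dt .
\end{align*}
By Fubini's theorem, the three terms have norms $\varepsilon_2$, $n\varepsilon_1$ and $(n-1)\varepsilon_1$ in $L^1(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate \eqref{est_dom} follows from Proposition \ref{outer}. We fix the sign as in Lemma \ref{sign}, so that $\kappa=1$. By the layer-cake formula, \eqref{basic} and Lemma \ref{inner},
\[
\beta_n\big\lVert\,|u|-u^\sharp(\cdot-x_0)\big\rVert_1=2\beta_n\int_0^1\tau\,q\,ds=2\int_0^1F_0\,\frac qs\,s^{1/n}\,ds\le650\,\eta .
\]
Lemma \ref{sign} gives $\beta_n\norm{u-|u|}_1\le12\eta$, and Lemma \ref{profile} gives $\beta_n\norm{\uG-u^\sharp}_1\le2n\delta\le\eta$. Both distances in \eqref{est_sol} are thus at most $663\,\eta/\beta_n$. By \eqref{normal}, this is less than $1000\,\eta\norm{\uG}_1$. The last assertion of the theorem follows by squaring \eqref{est_dom} and \eqref{est_sol}.
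\end{proof}

\section{Almost radiality of the source term and of the gradient}\label{sec5}

We need a version of Theorem \ref{FJ} in which the centre is prescribed. In this section $C$ denotes constants depending only on $n$.

\begin{lemma}\label{normals}
Let $E$ be a bounded set of finite perimeter and positive measure, and let $B$ be the centred ball with $|B|=|E|$. Then
\[
\int_{\partial^*E}\Big|\nu_E-\frac x{|x|}\Big|\,d\Hn\le C\Big(\sqrt{P(E)\big(P(E)-P(B)\big)}+P(B)\frac{|E\setminus B|}{|B|}\Big).
\]
\end{lemma}

\begin{proof}
By scaling, let $B$ be the unit ball. Put $d=P(E)-P(B)$ and $v=|E\setminus B|$. If $d\ge1$, then $P(E)\le Cd$ and the claim is trivial. So let $d<1$; then $P(E)\le C$, and we must bound the integral by $C(\sqrt d+v)$.

Let $y$ be given by Theorem \ref{FJ}. Then
\[
\int_{\partial^*E}\Big|\nu_E-\frac{x-y}{|x-y|}\Big|\,d\Hn\le C\sqrt d,\qquad\min\{1,|y|\}\le C|B\triangle(y+B)|\le C(\sqrt d+v).
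\]
For $|x|\ge1/2$ we have $\big|\frac{x-y}{|x-y|}-\frac x{|x|}\big|\le4\min\{1,|y|\}$. It only remains to bound the area $h$ of $\partial^*E\cap\{|x|<1/2\}$. The field $X=x/\max\{1,|x|\}$ satisfies $\operatorname{div}X\ge n\chi_B$, so the divergence theorem gives
\[
P(E)-\frac h2\ge\int_{\partial^*E}X\cdot\nu_E\,d\Hn\ge n(\omega_n-v)=P(B)-nv .
\]
Hence $h\le2(d+nv)$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_f}]
Let $L=f^*(\eta)$ and
\[
\Psi:=\int_0^\eta f^*\,ds=\eta L+\int_L^\infty\mu_f(\lambda)\,d\lambda .
\]
By \eqref{normal}, $\Psi\ge\eta$. Up to null sets, $\{f_\sharp(\cdot-x_0)>\lambda\}=B_1\setminus B_{s_\lambda}$ and $\{S>s_\lambda\}=E_1\setminus E_{s_\lambda}$. Therefore
\[
\big|\{f>\lambda\}\triangle\{f_\sharp(\cdot-x_0)>\lambda\}\big|\le\min\big\{|N_\lambda|+2q(1)+2q(s_\lambda),\ 2\mu_f(\lambda)\big\}.
\]
We integrate in $\lambda$, using the first bound for $\lambda<L$ and the second for $\lambda>L$. By \eqref{HL}, $\int_0^L|N_\lambda|\,d\lambda\le2\eta\sqrt L\le\eta(1+L)$. By Proposition \ref{outer} and Lemma \ref{inner}, $q(1)\le50\eta$ and $\int_0^Lq(s_\lambda)\,d\lambda\le50\eta L+110\eta$. Hence
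\[
\norm{f-f_\sharp(\cdot-x_0)}_1\le201\,\eta L+221\,\eta+2\int_L^\infty\mu_f\,d\lambda\le422\,\Psi,
\]
which proves \eqref{est_f}.

For \eqref{est_grad}, translate so that $x_0=0$ and fix the sign as in Lemma \ref{sign}. We have $\nabla\uG=-f_\sharp\,x/|x|$. Moreover $\nabla|u|=-f\nu$ in $\Omega$, where $\nu=\nu_{E_s}$ on $\Sigma_s$ for a.e.\ $s$. Thus
\[
\norm{\nabla u-\nabla\uG}_1\le2\norm{\nabla u_-}_1+\norm{f-f_\sharp}_1+\int_\Omega f\,\Big|\nu-\frac x{|x|}\Big|\,dx .
\]
The first two terms add up to at most $446\,\Psi$. By \eqref{coarea} and Lemma \ref{normals}, the third is at most
\[
C\int_0^1\Big(\sqrt{FD}+F_0\,\frac qs\Big)ds .
\]
In view of Lemma \ref{inner}, it suffices to show that $\int_0^1\sqrt{FD}\,ds\le C\eta$. Since $F\le2+\sigma$ in $(0,a)$, Lemma \ref{osc} gives
\[
\int_\eta^1F\,s^{-1/n}\,ds\le2\int_0^1s^{-1/2}\,ds+\eta^{-1/2}\int_0^a\sigma\,ds+a^{-1/2}\le7 .
\]
Using $D\le F$ in $(0,\eta)$ and the Cauchy--Schwarz inequality in $(\eta,1)$, we conclude that
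\[
\int_0^1\sqrt{FD}\,ds\le5\eta+\sqrt{7\varepsilon_2}\le7\eta.\qedhere
\]
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{main_f} remain true, with larger numerical factors, if $u\in W_0^{1,1}(\Omega)$ only satisfies $|\nabla u|\le f$. This covers the equations $\mathsf H(\nabla u)=\mathsf f(x,u)$ of \cite{GN}, where $\mathsf H(\xi)\ge\mathsf K(|\xi|)$ with $\mathsf K$ strictly increasing and $\mathsf f(x,u)\le\mathsf f(x,0)$: one takes $f=\mathsf K^{-1}(\mathsf f(\cdot,0))$.

Indeed, assume $|\Omega|=\norm f_1=1$ and $u\not\equiv0$, the case $u\equiv0$ being trivial. Let $g=|\nabla u|$ and let $v$ be the radial solution with datum $g_\sharp$. Then $0\le v\le\uG$ and $\norm u_1\le\norm v_1$. So the relative deficit for the datum $g$ is at most $\delta$, and $\norm{\uG-v}_1\le\delta\norm{\uG}_1$. In particular $\int_0^1(f_*-g_*)s^{1/n}\,ds\le\delta$. Splitting the next integral at $s=\sqrt\delta$, we get
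\[
\norm{f-g}_1=\norm{f_\sharp-g_\sharp}_1=\norm{\nabla\uG-\nabla v}_1=\int_0^1(f_*-g_*)\,ds\le2\sqrt\delta .
\]
It now suffices to apply the theorems with datum $g$ and to use the triangle inequality.
\end{remark}

\section{Optimality of the estimates}\label{sec6}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) We may assume $\int_0^1\varphi=1$. Below, $c$ and $C$ are positive constants depending only on $n$, and $\ell>0$ is small in terms of $n$. Let $d(x)$ be the distance of $x$ from the segment $[-\ell e_1,\ell e_1]$. The convex set $\{d<r\}$ has measure
\[
V(r)=\omega_nr^{n-1}(r+h),\qquad h:=\frac{2\omega_{n-1}}{\omega_n}\,\ell .
\]
Define $R$ by $V(R)=1$, and set
\[
\Omega=\{d<R\},\qquad f(x)=\varphi\big(V(d(x))\big),\qquad u(x)=\int_{d(x)}^R\varphi(V(r))\,dr\qquad(x\in\Omega).
\]
Then $u$ solves \eqref{HJ} and $f_*=\varphi$.

We first bound the deficit. For $s=V(r)$ we have $-(u^*)'(s)=\varphi(s)/V'(r)$. With $y=h/r$,
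\[
0<1-\frac{I(s)}{V'(r)}=1-\frac{(1+y)^{1-1/n}}{1+(1-1/n)y}\le\min\{1,y^2\}\le\frac{4h^2}{(r+h)^2}\le C\ell^2s^{-2/n}.
\]
In particular $u^\sharp\le\uG$, and
\[
0<\beta_n\big(\norm{\uG}_1-\norm u_1\big)=\int_0^1\varphi(s)\,s^{1/n}\Big(1-\frac{I(s)}{V'(r)}\Big)ds\le C\ell^2\int_0^1\varphi(s)\,s^{-1/n}\,ds\le C\ell^2 .
\]
The last step is Chebyshev's integral inequality. Hence $0<\delta\le C\ell^2$ and $\norm{\uG-u^\sharp}_1\le C\ell^2$.

Now fix any $x_0$. By symmetry we may assume $x_0\cdot e_1\le0$. The set
\[
\Gamma=\{\xi\in\mathbb S^{n-1}:\xi_1\ge\tfrac9{10},\ \xi\cdot x_0\le0\}
\]
contains at least half of the cap $\{\xi_1\ge9/10\}$, so $\Hn(\Gamma)\ge c$. The ball $B_{V(r)}$, of centre $x_0$ and measure $V(r)$, has radius
\[
r\Big(1+\frac hr\Big)^{1/n}\le r+\frac hn\le r+\frac45\,\ell,
\]
because $2\omega_{n-1}/(n\omega_n)$ is the mean of $|\xi_1|$ on $\mathbb S^{n-1}$, which is at most $n^{-1/2}$. On the other hand, if $x=\ell e_1+\rho\xi$ with $\xi\in\Gamma$ and $\rho>0$, then $d(x)=\rho$ and $|x-x_0|\ge(x-x_0)\cdot\xi\ge\rho+\frac9{10}\ell$. Consequently, for $1/2\le V(r)\le1$,
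\begin{equation}\label{sector}
\big\{\ell e_1+\rho\xi:\ \xi\in\Gamma,\ r-\tfrac\ell{10}<\rho<r\big\}\subset\{d<r\}\setminus B_{V(r)},
\end{equation}
and the set on the left has measure at least $c\ell$.

Taking $r=R$ gives $|\Omega\triangle(x_0+\Omega^\sharp)|\ge c\ell$. Next, since $V'\le C$ in $(0,R)$ and $\int_{1/2}^1\varphi\ge1/2$,
\[
\norm{u-u^\sharp(\cdot-x_0)}_1=\int_0^R\big|\{d<r\}\triangle B_{V(r)}\big|\,\varphi(V(r))\,dr\ge c\ell .
\]
It follows that $\norm{u-\uG(\cdot-x_0)}_1\ge c\ell-C\ell^2\ge c\ell/2$. Replacing $u$ by $-u$ can only increase these two distances. Finally, $f_\sharp(\cdot-x_0)$ vanishes outside $B_1$, so \eqref{sector} with $r=R$ yields
\[
\norm{\kappa\nabla u-\nabla\uG(\cdot-x_0)}_1\ge\norm{f-f_\sharp(\cdot-x_0)}_1\ge c\int_{R-\ell/10}^R\varphi(V(\rho))V'(\rho)\,d\rho\ge c\int_0^{c\ell}f^*\,ds .
\]
Since $\sqrt{\gamma_n\delta}\le C\ell$ and $t\mapsto\int_0^tf^*$ is concave and non-decreasing, (i) follows.

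(ii) The upper bound follows from \eqref{est_dom}. For the lower bound, let $\Omega$ be bounded and smooth, and let $u_k=\min\{1,k\operatorname{dist}(\cdot,\R^n\setminus\Omega)\}$. Then $\norm{u_k}_1\to|\Omega|$ and $\norm{\nabla u_k}_1\to P(\Omega)$. By \eqref{uG}, $\beta_n\norm{\uG_k}_1\le|\Omega|^{1/n}\norm{\nabla u_k}_1$. The corresponding deficits $\delta_k$ therefore satisfy
\[
\frac{\alpha(\Omega)^2}{K_n}\le\limsup_{k\to\infty}\delta_k\le1-\frac{I(|\Omega|)}{P(\Omega)}\le\frac{P(\Omega)}{I(|\Omega|)}-1 .
\]
Every set of finite measure and perimeter is a limit, in measure and in perimeter, of bounded smooth open sets. So Theorem \ref{FMP} holds with $K_n$ in place of $\gamma_n$, that is, $\gamma_n\le K_n$.
\end{proof}

\end{document}
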